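# The growth rate of $t$-stack-sortable permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_t(n)$ be the number of permutations of length $n$ sorted by $t$ passes of West's stack-sorting map, and let $\mu_t=\lim_n W_t(n)^{1/n}$. The best general bounds were $(\sqrt t+1)^2\le\mu_t\le(t+1)^2$, which leave the order of magnitude open. We prove that
$$\mu_t=\frac{t^2}{e}-\frac{t\log t}{2e}+O(t).$$

## 1. Introduction

West's stack-sorting map $s$ [10] reads a sequence of distinct numbers from left to right. For each entry $x$, it pops to the output all stack entries smaller than $x$ and then pushes $x$. At the end it empties the stack. A permutation $\pi$ is *$t$-stack-sortable* if $s^t(\pi)$ is increasing. Let $W_t(n)$ count such permutations of $[n]=\{1,\dots,n\}$.

Since $s$ acts separately on the summands of a direct sum, $W_t(m+n)\ge W_t(m)W_t(n)$. Hence
$$\mu_t=\lim_{n\to\infty}W_t(n)^{1/n}$$
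exists, and $W_t(n)\le\mu_t^n$ for all $n$.

**Previous results.** Knuth [8] and Zeilberger [11] found exact formulas giving $\mu_1=4$ and $\mu_2=27/4$. Defant [3] proved $\mu_3<12.53296$ and $\mu_4<21.97225$; see also [2]. For general $t$, the best bounds I know of are
$$(\sqrt t+1)^2\le\mu_t\le(t+1)^2. \tag{1}$$
The lower bound is due to Defant [4]. The upper bound is classical [1, Theorem 3.4].

Bóna [1] conjectured that $W_t(n)\le\binom{(t+1)n}{n}$, which would make $\mu_t$ linear in $t$. Defant, Elvey Price and Guttmann [6] refuted the case $t=3$ by a computation showing $\mu_3\ge9.4854$.

In 2026, Zhang [12] introduced stack-sorting tableaux for permutations that end in their least entry. He obtained a product formula and a polynomial-time counting algorithm for that subclass. Its case $t=2$ was solved exactly in [7, 9].

**New results.** We determine the order of $\mu_t$, its leading constant and its second term. All logarithms are natural.

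**Theorem 1.** *There is an absolute constant $C$ such that, for every $t\ge1$,*
$$\frac{t^2}{e}-\frac{t\log t}{2e}\ \le\ t\,\bigl((t-1)!\bigr)^{1/t}\ \le\ \mu_t\ \le\ \frac{t^2}{e}-\frac{t\log t}{2e}+Ct .$$

The bound $t((t-1)!)^{1/t}$ improves on (1) for every $t\ge6$. Our constant $C$ is very large, so the upper bound improves on (1) only for large $t$.

**Corollary 2.** *For every $t\ge8$, Bóna's inequality $W_t(n)\le\binom{(t+1)n}{n}$ fails for all sufficiently large $n$.*

*Proof.* The binomial coefficient has growth rate $t(1+1/t)^{t+1}$. The sequence $((t-1)!)^{1/t}$ is nondecreasing and $(1+1/t)^{t+1}$ is decreasing. At $t=8$ we have $5040^{1/8}>2.9>(9/8)^9$. ∎

**Method and credit.** Our approach resembles Defant's work on uniquely sorted permutations [5]. There, a stack-sorting condition is expressed through a greedily built configuration of hooks. A permutation is then reconstructed from two words, one read by position and one read by value.

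Here we treat $t$ passes. Our position words obey an iterated greedy hook rule, which leaves about $t/e$ choices per entry. Our value words have about $t$ choices per entry.

The colours and shapes in Section 3 correspond to the columns and shapes of Zhang's tableaux, and (3) below is his hook product. The count in Section 2 is also the rectangular case of his formula. We prove directly everything we need about these objects. The main new steps are the sharp estimate in Section 4 and the encoding of arbitrary $t$-stack-sortable permutations in Sections 5 and 6.

## 2. The lower bound

Fill a $k\times t$ array $(a_{ij})$ with $1,\dots,kt$ so that rows and columns decrease. For $1\le j\le t+1$, say that a permutation of $\{0,\dots,kt\}$ has *form $j$* if it equals
$$Q_1\cdots Q_k\,0\,I,$$
where $I$ is increasing and $Q_i$ is an arrangement of $a_{ij},\dots,a_{it}$ ending in $a_{ij}$. Form $t+1$ means that all $Q_i$ are empty, so the permutation is increasing.

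Apply $s$ to a permutation of form $j\le t$. The entries $a_{1j}>\dots>a_{kj}$ are the right-to-left maxima of $Q_1\cdots Q_k$, so they are still in the stack when $0$ is read. The output therefore begins
$$s(Q_1^-)\cdots s(Q_k^-)\,0,$$
where $Q_i^-$ is $Q_i$ without its last entry. The stack contents then merge with $I$ in increasing order. Since $s$ always puts the maximum last, the result has form $j+1$.

Thus every permutation of form $1$ is $t$-stack-sortable. Such a permutation determines its array, so the hook-length formula for rectangular Young tableaux gives
$$W_t(kt+1)\ \ge\ \bigl((t-1)!\bigr)^k\,(kt)!\prod_{j=0}^{t-1}\frac{j!}{(k+j)!}.$$
Letting $k\to\infty$ yields $\mu_t\ge t((t-1)!)^{1/t}$. Finally, $(t-1)!\ge t^{-1/2}(t/e)^t$ and $t^{-1/(2t)}\ge1-\frac{\log t}{2t}$. This proves the first two inequalities of Theorem 1.

## 3. Stacks in series and greedy hooks

### Waves

Put $t$ stacks in series, each following the rule for $s$. An entry popped from stack $j$ is fed at once to stack $j+1$, and entries popped from stack $t$ are output. After any prefix of $\pi$ has been read, the output is a prefix of $s^t(\pi)$. We do not empty the stacks at the end. We also allow $t=\infty$, in which case there is no output.

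A *step* consists of reading one entry $x$ and making all the resulting moves. Let $S_j$ be the content of stack $j$ before the step, and let $X_j$ be the *batch* of entries fed to it. Then $X_1=\{x\}$, and by induction every batch arrives in increasing order. If $X_j\neq\varnothing$ and $w_j=\max X_j$, then stack $j$ ends with content $\{w_j\}\cup\{y\in S_j:y>w_j\}$, and
$$X_{j+1}=(X_j\setminus\{w_j\})\cup\{y\in S_j:y<w_j\}. \tag{2}$$

The *wave* of the step consists of $x$ and all other entries that move. List it as $x=w_1>w_2>\dots>w_d$, which agrees with the notation above. We use three facts.

* **(W1)** For $j\le\min(d,t)$, the entry $w_j$ ends on top of stack $j$. The rest of the wave is output. For $i\ge2$, the entry $w_i$ started in a stack of index less than $i$.
* **(W2)** If $y\in S_j$ belongs to the wave, then so does every smaller entry of $S_j\cup S_{j+1}$. Here $S_{t+1}=\varnothing$.
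* **(W3)** The entries of a stack, from bottom to top, decrease and appear in the order in which they were read.

The first two follow directly from (2). For (W3), note that just after $y$ lands in stack $j$, stacks $1,\dots,j$ contain nothing smaller than $y$. So an entry later placed above $y$ has not yet been read.

### Colours

Let $P$ be a sequence of distinct numbers, and feed it to the empty machine with infinitely many stacks. The *colour* of an entry is the index of the stack in which it ends. The *colour word* $c(P)$ lists the colours by position. By (W3), each colour class is a decreasing subsequence. Hence **$P$ is determined by $c(P)$ together with its colour classes.**

Call a set $B$ *closed* in a configuration of the machine if, whenever $y\in B$ lies in stack $j$, all smaller entries of stacks $j$ and $j+1$ belong to $B$.

**Lemma 3.** *If $B$ is closed after $P$ has been read, then deleting $B$ from $P$ does not change the colours of the remaining entries.*

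*Proof.* Suppose $B$ is closed after a step. By (W1), it meets the wave $w_1>\dots>w_d$ in a final segment. We claim that $B$ was also closed before the step. Take $y\in B\cap S_j$ and $z\in S_j\cup S_{j+1}$ with $z<y$.

* If $y$ moves, then $z$ moves by (W2), and so $z\in B$.
* If neither moves, then $z\in B$ by closedness after the step.
* If only $z$ moves, then $z<w_j<y$. After the step, $w_j$ and $y$ share a stack. So $w_j\in B$, and hence $z\in B$.

By backward induction, $B$ meets every wave in a final segment.

Now compare the runs on $P$ and on $P\setminus B$. Suppose that before some step their configurations agree once $B$ is erased, and let $w_1,\dots,w_k$ be the wave entries outside $B$. If $k=0$, only entries of $B$ move. Otherwise, (2) shows that the second run has batches $X_j\setminus B$ for $j\le k+1$, and the last of these is empty. In the first run, only entries of $B$ move beyond stack $k$. In both cases the configurations still agree once $B$ is erased. ∎

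### The hook rule

Let $c=c_1\cdots c_m$ be a word of positive integers, and put $E_0=[m]$. For $j=1,2,\dots$ in turn, join each position $p$ with $c_p=j$ by a *hook* to the leftmost position of $E_{j-1}$ that is at least $p$. Let $E_j$ be the set of endpoints of these hooks.

Call $c$ *admissible* if all the hooks exist and, for each $j$, different occurrences of $j$ get different endpoints.

For an admissible word, $E_1$ is the set of positions of the letter $1$, and $E_1\supseteq E_2\supseteq\cdots$. Give each $\sigma\in E_1$ the *part* $\max\{j:\sigma\in E_j\}$. The *shape* of $c$ lists these parts from left to right. The number $n_j$ of letters $j$ equals the number of parts that are at least $j$. Thus the shape is a composition of $m$, and $n_1\ge n_2\ge\cdots$.

For example, $c(1534)=3121$. Here $E_1=\{2,4\}$ and $E_2=E_3=\{4\}$, so the shape is $(1,3)$.

**Lemma 4.** *Every colour word is admissible.*

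*Proof.* Number the steps by the positions of the entries read. Let $f(y)$ be the last step whose wave contains $y$, and let
$$F_j=\{f(y):y\text{ has colour }j\}.$$
By (W1), $f$ is injective on each colour class.

If $\sigma\in F_j$, then the entry $w_j$ of step $\sigma$ never moves again. By (W2), neither does any of $w_1,\dots,w_{j-1}$. Consequently $F_j\subseteq F_{j-1}$ for $j\ge2$, and no entry lying in stacks $1,\dots,j$ after step $\sigma$ ever moves again.

Let $y$ have position $p$ and colour $j$. If $j=1$, then $f(y)=p$. If $j\ge2$, then $f(y)\in F_{j-1}$ and $f(y)\ge p$. Moreover, no $\sigma\in F_{j-1}$ satisfies $p\le\sigma<f(y)$: after such a step, $y$ would lie in one of the first $j-1$ stacks and could not move again.

By induction on $j$, the hook from $p$ ends at $f(y)$, and $E_j=F_j$. ∎

## 4. Counting admissible words

Put $K=500^4$ and
$$\rho_k=\frac{k+K}{e}\,k^{-1/(2k)}.$$

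**Lemma 5.** *For every integer $q\ge0$, the number of admissible words in $[k]^m$ whose shape has at least $q$ distinct part sizes is at most*
$$\rho_k^{\,m}\exp\bigl(-\lfloor q^2/4\rfloor/48\bigr).$$
*In particular, $[k]^m$ contains at most $\rho_k^m$ admissible words.*

*Proof.* Let $A(\alpha)$ be the number of admissible words of shape $\alpha$.

**A product bound.** Take such a word, keep only the letters at most $j$, and cut after each position in $E_j$. No hook of a remaining letter crosses a cut, because $E_j\subseteq E_{i-1}$ for all $i\le j$. Count the letters of a block by their hook endpoints. The block ending at $\sigma\in E_j$ then has length $j+D_{j,\sigma}$, where $D_{j,\sigma}$ is the sum of the parts smaller than $j$ in that block. This length depends only on $\alpha$.

To restore the letters $j+1$, we insert exactly one into each block that ends in $E_{j+1}$, immediately before one of the letters of that block. Therefore
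$$A(\alpha)\le\prod_{j=1}^{k-1}\ \prod_{\sigma\in E_{j+1}}(j+D_{j,\sigma}). \tag{3}$$
A part of size $d$ indexes one factor of (3) for each $j<d$. It contributes to at most one $D_{j,\sigma}$ for each $j>d$, and to none for $j\le d$.

**First estimate.** For $\kappa\ge0$, the inequality $y\le e^{y-1}$ gives
$$j+D\le(j+\kappa)\,e^{-\kappa/(j+\kappa)}\,e^{D/(j+\kappa)}.$$
Hence $A(\alpha)\le\prod_i g_\kappa(\alpha_i)$, where
$$g_\kappa(d)=\prod_{j=1}^{d-1}(j+\kappa)e^{-\kappa/(j+\kappa)}\ \prod_{j=d+1}^{k-1}e^{d/(j+\kappa)}.$$
The second product is at most $\bigl(\frac{k+\kappa}{d+\kappa}\bigr)^d$. So $g_\kappa(d)\le\gamma(d)\bigl(\frac{k+\kappa}{e}\bigr)^d$, where
$$\gamma(d)=\frac{e^d}{(d+\kappa)^d}\prod_{j=1}^{d-1}(j+\kappa)e^{-\kappa/(j+\kappa)}.$$

Write $u=d+\kappa$. Since
$$(d+\tfrac12)\log(1+1/u)\ge\frac{d+1/2}{u+1/2}\ge\frac du,$$
we have
$$\frac{\gamma(d+1)}{\gamma(d)}=e^{d/u}(1+1/u)^{-d-1}\le\sqrt{\frac{u}{u+1}}.$$
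Starting from $\gamma(1)=e/(1+\kappa)$, we obtain
$$g_\kappa(d)\le\frac{e}{\sqrt{(1+\kappa)d}}\Bigl(\frac{k+\kappa}{e}\Bigr)^d. \tag{4}$$

**Second estimate.** We also have $j+\sum_i d_i\le j\prod_i(1+d_i/j)$. Hence $A(\alpha)\le\prod_i g_*(\alpha_i)$, where
$$g_*(d)=(d-1)!\prod_{j=d+1}^{k-1}(1+d/j).$$
Put $\delta(d)=\min(d,k-d)$. Since $1+y\le e^{y-y^2/6}$ on $[0,1]$,
$$g_*(d)\le g_0(d)\exp\Bigl(-\frac{d^2}{6}\Bigl(\frac1{d+1}-\frac1k\Bigr)\Bigr)\le g_0(d)\,e^{1/6-\delta(d)/12}. \tag{5}$$
The last step uses $d^2/(d+1)\ge d-1$ and $d(k-d)/k\ge\delta(d)/2$.

**Combining the estimates.** Bernoulli's inequality gives $k^{d/k}\le1+d\le2d$ for $d\in[k]$. By (4) and (5),
$$\sqrt{g_K(d)g_*(d)}\le\frac{e^{13/12}}{500\sqrt d}\Bigl(\frac{k+K}{e}\Bigr)^de^{-\delta(d)/24}\le\frac{\rho_k^d}{100}\,e^{-\delta(d)/24}.$$
Let $p_d=e^{-\delta(d)/48}/100$. The geometric mean of our two bounds on $A(\alpha)$ gives
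$$A(\alpha)\le\rho_k^m\exp\Bigl(-\frac1{48}\sum_i\delta(\alpha_i)\Bigr)\prod_i p_{\alpha_i}.$$

We have $\sum_{d\in[k]}p_d\le2\cdot49/100<1$. By induction on $m$, the sum of $\prod_i p_{\alpha_i}$ over compositions of $m$ with parts in $[k]$ is at most $1$. If $\alpha$ has at least $q$ distinct part sizes, then $\sum_i\delta(\alpha_i)$ is at least the sum of the first $q$ terms of $0,1,1,2,2,\dots$, which is $\lfloor q^2/4\rfloor$. The lemma follows. ∎

## 5. Encoding a $t$-stack-sortable permutation

Let $\pi$ be a $t$-stack-sortable permutation of $[n]$, with $n\ge1$. Feed the $t$-stack machine the sequence
$$1-t,\ \dots,\ 0,\quad \pi_1,\dots,\pi_n,\quad n+1,\dots,n+t.$$
This sequence is also $t$-stack-sortable, so the output is always increasing.

By (2), after $t$ consecutive new maxima have been read, the machine contains exactly those entries, one in each stack. So the *state*, meaning the stack contents together with the output, does not depend on $\pi$ after the first $t$ steps or at the end. Between these two times, $n+t$ entries are read and $n+t$ are output. The last step produces output, because $n$ can be output only in a wave containing $t$ larger entries.

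Cut these $n+t$ steps into *segments*, each ending at the next step that produces output. We give each segment a code.

### Structure of a segment

Suppose a segment reads $Px$, of length $\ell$, and its last step outputs $r\ge1$ entries. Call the entries of $Px$ *fresh* and all earlier entries *old*.

By (W1), at the start of the segment the tops of the stacks satisfy $v_1>\dots>v_t$. Call these entries the *lid*. By (W2), the first step that moves an old entry, say from stack $j$, also moves $v_j,\dots,v_t$ and so produces output.

Hence no old entry moves while $P$ is read. The entries of $P$ move exactly as in the empty infinite machine, and they lie above the old entries. In particular, $c(P)\in[t]^{\ell-1}$.

Now consider the wave $x=w_1>\dots>w_{t+r}$. Its lid entries are $v_{h+1},\dots,v_t$ for some $0\le h\le t$. No old entry of stacks $1,\dots,h$ moves, so $w_1,\dots,w_{h+1}$ are fresh by (W1).

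Let $B$ be the set of the other fresh entries of the wave, and put $b=|B|$. Let $a$ be the number of old entries of the wave outside the lid. Let $Q$ be $Px$ with $B$ deleted, and put $N=|Q|$. Then
$$\ell=N+b,\qquad r=a+b+1. \tag{6}$$

**Lemma 6.** *In $Q$, the entry $w_i$ has colour $i$ for $i\le h+1$. Every other entry of $Q$ keeps its colour from $P$, and that colour is at most $h$.*

*Proof.* By (W2), $B$ is closed in the configuration produced by $P$. By Lemma 3, deleting $B$ leaves the other entries of $P$ in the same stacks.

These stacks have index at most $h$. For $w_2,\dots,w_{h+1}$, this is (W1). A fresh entry outside the wave cannot lie in a stack $j>h$, since it would lie above $v_j$, which moves.

Now read $x$ after $P\setminus B$. By (2), the batches for $j\le h+1$ are the original batches with $B$ removed. The batch entering stack $h+1$ is $\{w_{h+1}\}$, and that stack is empty. So the wave is exactly $w_1,\dots,w_{h+1}$. ∎

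### The two codes

The *source* of a wave entry other than $x$ is the index of the stack it occupied before the step.

If $b>80t$, we use the **coarse code** $(c(P),u)$. Here $u\in[t]^{t+r-1}$ lists the sources of $w_{t+r},w_{t+r-1},\dots,w_2$, in that order.

If $b\le80t$, we use the **fine code**, which consists of:

1. the word $c(Q)$;
2. the positions in $Px$ of the entries of $B$, listed by decreasing value;
3. the *marked word* of $w_{h+2},\dots,w_{t+r}$, in which a lid entry is written $\mathsf V$, an entry of $B$ is written $\mathsf B$, and any other entry is replaced by its source.

Either code determines $\ell$ and $r$.

**Lemma 7.** *The code of a segment and the state at its end determine $Px$ and the state at its start. Hence, for fixed $n$, the sequence of codes determines $\pi$.*

*Proof.* The wave is known: it consists of the $t$ stack tops and the last $r$ output entries.

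Given a coarse code, remove $x$ and return the other wave entries to their sources. The word $c(P)$ says how many top entries of each stack are fresh. This gives the colour classes of $P$, hence $P$ itself. Removing the fresh entries gives the initial state.

Given a fine code, $h+1$ is the largest letter of $c(Q)$, by Lemma 6. The marked word identifies $B$. It also gives the source of every old wave entry, since the $i$-th $\mathsf V$ came from stack $h+i$.

Remove the wave from the state. If $j\le h$ occurs $n_j$ times in $c(Q)$, then the fresh entries left in stack $j$ are its top $n_j-1$ entries. No fresh entries are left in the other stacks. Lemma 6 now gives the colour classes of $Q$, hence $Q$, and item 2 gives $Px$. Removing the fresh entries and returning the old wave entries to their sources gives the initial state.

Since the final state is fixed, we can decode the segments from last to first. ∎

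## 6. The upper bound

From now on, $t$ exceeds a suitable absolute constant. Put
$$\rho=\rho_{t+1},\qquad\theta=e^{-6200/t}.$$
Since $\rho\sim t/e$, we may assume $\rho\ge(t+4)/3$. Give a code with parameters $\ell,r$ the *weight*
$$\theta^{\ell+r}\rho^{-\ell}t^{-r}.$$
We show that the codes that can occur have total weight less than $1/2$.

### Fine codes

**Lemma 8.** *For given $h,a,b$, the number of possible marked words is at most*
$$2^b\binom{t+b}{b}\binom{a+b}{b}(t-h)^a,$$
*with the convention $0^0=1$.*

*Proof.* Put $\tau=t-h$. There are $\binom{\tau+a+b}{b}$ ways to place the letters $\mathsf B$.

Consider the $j$-th numerical letter, and suppose $p$ letters $\mathsf V$ precede it. The entry it represents is larger than the lid entry of its own stack, which also moves. So its source exceeds $h+p$. By (W1), the source is at most $\min(t,\,h+p+b+j)$. Writing $z_j=\tau-p$, there are at most $\min(z_j,b+j)$ choices for this letter.

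The word with its letters $\mathsf B$ removed therefore has at most
$$G_b=\sum_{\tau\ge z_1\ge\dots\ge z_a\ge1}\ \prod_{j=1}^a\min(z_j,b+j)$$
possibilities.

We first evaluate $G_0$. Group the sequences by the largest $k$ with $z_k\ge k$, taking $k=0$ if $a=0$. The first $k$ terms lie in $[k,\tau]$, can be chosen in $\binom\tau k$ ways, and contribute $k!$. The remaining terms contribute
$$\sum_{k\ge z_{k+1}\ge\dots\ge z_a\ge1}z_{k+1}\cdots z_a=S(a,k),$$
a Stirling number of the second kind. Thus
$$G_0=\sum_k\binom\tau k k!\,S(a,k)=\tau^a.$$

Passing from $G_0$ to $G_b$ multiplies the $j$-th factor by at most $(b+j)/j$, and leaves it unchanged if $j>\tau$. So $G_b\le\binom{\nu+b}{b}\tau^a$, where $\nu=\min(a,\tau)$.

Finally, $(\tau+a+i)(\nu+i)\le2(\tau+i)(a+i)$ for every $i\ge1$. Multiplying over $i\le b$ gives
$$\binom{\tau+a+b}{b}\binom{\nu+b}{b}\le2^b\binom{\tau+b}{b}\binom{a+b}{b}.$$
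Since $\tau\le t$, the lemma follows. ∎

**Lemma 9.** *The fine codes have total weight less than $1/4$.*

*Proof.* Fix $N,a,b$, and put $L=\ell+r$. The word $c(Q)\in[t+1]^N$ is admissible and determines $h$. For each such word, items 2 and 3 can be chosen in at most
$$b!\binom{N+b}{b}\cdot2^b\binom{t+b}{b}\binom{a+b}{b}(t-h)^a$$
ways. For $y\in\{N,a\}$ we have two bounds:
$$b!\binom{y+b}{b}\le L^b,\qquad\binom{y+b}{b}\le(6/5)^y6^b. \tag{7}$$

* If $h\ge t/4$, then $t-h\le3t/4$, and Lemma 5 allows at most $\rho^N$ words $c(Q)$. Apply the first bound of (7) to $N$ and the second to $a$.
* If $h<t/4$, then all letters of $c(Q)$ are at most $t/4+1\le3\rho/4$, so there are at most $(3\rho/4)^N$ such words. Apply the first bound of (7) to $a$ and the second to $N$.

Together these give at most
$$(0.9^a+0.9^N)\,\rho^Nt^a\binom{t+b}{b}(12L)^b$$
fine codes with parameters $N,a,b$.

Since $b\le80t$, we have $\binom{t+b}{b}\le(81t)^b/b!$. By (6) and $\rho\ge t/3$, the total weight of these codes is at most
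$$\frac{0.9^a+0.9^N}{t}\cdot\frac{(3000L/t)^b}{b!}\,\theta^L\ \le\ \frac{0.9^a+0.9^N}{t}\,2^{-b}e^{-200(N+a)/t}.$$
Here we used $z^b/b!\le2^{-b}e^{2z}$ and $L\ge N+a$. Summing over $N,a,b\ge0$ gives at most
$$\frac{40}{t\,(1-e^{-200/t})},$$
which tends to $1/5$ as $t\to\infty$. ∎

### Coarse codes

**Lemma 10.** *The coarse codes have total weight less than $1/4$.*

*Proof.* Fix $\ell$ and $r$, and put $m=\ell-1$. Then $m\ge b>80t$. We split the coarse codes $(c(P),u)$ into three classes and show that each has size at most
$$t^{-2t}\,\rho^m\,t^{t+r-1}. \tag{8}$$

*Class 1: the shape of $c(P)$ has more than $t^{2/3}$ distinct part sizes.* By Lemma 5, there are at most
$$\rho^m\exp(-\lfloor t^{4/3}/4\rfloor/48)\le t^{-2t}\rho^m$$
such words $c(P)$.

*Class 2: fewer than $40t$ letters of $c(P)$ exceed $t^{0.9}$.* More than half the letters are then at most $t^{0.9}$. The number of such words is at most
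$$2^mt^{0.95m}\le\rho^m(6t^{-0.05})^m\le\rho^mt^{-m/40}\le t^{-2t}\rho^m.$$

In both classes, allowing all $t^{t+r-1}$ words $u$ gives (8).

*Class 3: all remaining codes.* Fix $c(P)$, for which there are at most $\rho^m$ choices. We show that at most a fraction $t^{-2t}$ of the words $u$ can occur with it.

Start with the vector $(n_1,\dots,n_t)$ of letter multiplicities of $c(P)$, and read $u$ from left to right. If a letter $j$ is read while $n_j>0$, call it *effective* and decrease $n_j$ by one. Other letters leave the vector unchanged.

Suppose $u$ comes from an actual segment. It lists wave entries in increasing order, and in each stack the fresh entries lie above the old ones. So the effective letters correspond exactly to the entries of $P$ in the wave. There are at least $b>80t$ of them.

By (W2), the entries of $P$ in the wave that lie below any given value form a closed set in the configuration produced by $P$. By Lemmas 3 and 4, the current vector is therefore always the multiplicity vector of an admissible word. Hence **the vector stays weakly decreasing throughout.**

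Now feed the procedure independent uniform letters from $[t]$ instead. Given the past, the next effective letter is uniform among the positive coordinates. Consider any of the first $40t$ effective letters, and suppose the vector is weakly decreasing just before it.

* There are more than $t^{0.9}$ positive coordinates. This is because the coordinates of index greater than $t^{0.9}$ initially summed to at least $40t$.
* There are at most $42t^{5/6}$ distinct positive values. Initially their number equals the number of distinct part sizes, which is at most $t^{2/3}$. At most $40t^{5/6}$ coordinates have since dropped by more than $t^{1/6}$. The other coordinates take at most $t^{2/3}(t^{1/6}+1)$ positive values.

The vector stays weakly decreasing only if the chosen coordinate is the last one with its value. This has conditional probability at most
$$42\,t^{5/6-0.9}=42\,t^{-1/15}\le t^{-1/20}.$$
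So the vector stays weakly decreasing through $40t$ effective letters with probability at most $t^{-2t}$. This proves (8) for Class 3.

Summing over $\ell$ and $r$, the total weight of the coarse codes is at most $3t^{-t}(1-\theta)^{-2}$, which tends to $0$. ∎

### Proof of Theorem 1

Across the segments of a $t$-stack-sortable permutation of $[n]$, the parameters $\ell$ sum to $n+t$, and so do the parameters $r$. The product of the weights of its codes is therefore $(\theta^2/(\rho t))^{n+t}$.

Different permutations have different code sequences, by Lemma 7. By Lemmas 9 and 10, the sequences of $k$ codes have total weight at most $2^{-k}$. Hence
$$W_t(n)\Bigl(\frac{\theta^2}{\rho t}\Bigr)^{n+t}\le\sum_{k\ge1}2^{-k}=1.$$
Letting $n\to\infty$, we obtain for all sufficiently large $t$
$$\mu_t\le t\rho\,\theta^{-2}=\frac{t(t+1+K)}{e}\,(t+1)^{-1/(2t+2)}\,e^{12400/t}=\frac{t^2}{e}-\frac{t\log t}{2e}+O(t).$$
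The finitely many remaining values of $t$ are covered by (1) after enlarging $C$. The lower bounds were proved in Section 2. ∎
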